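\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Exotic spheres and blow-Nash homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lem}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\inte}{int}

\begin{document}
\maketitle

\begin{abstract}
We prove that every homotopy sphere of dimension at least $7$ which bounds a parallelizable manifold is blow-Nash homeomorphic to the standard sphere. This includes the exotic spheres of Milnor and Kervaire. It follows that the blow-Nash and piecewise linear classifications of compact Nash manifolds coincide up to dimension $7$. Using the Kahn--Priddy theorem, we obtain the same conclusion for all homotopy spheres of dimensions $7$ to $17$, and for exotic spheres without positive scalar curvature in all dimensions $8s+1$ and $8s+2$, $s\geq 1$. The homeomorphisms are built from the involution which exchanges the two sides of an exceptional divisor.
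\end{abstract}

\section{Introduction}

T.-C. Kuo \cite{Kuo} proposed to classify real singularities by means of homeomorphisms which become analytic after blowing up. Their semialgebraic counterparts are the blow-Nash, or arc-analytic, homeomorphisms (\cite{Kur}, \cite{BM}, \cite{Fi}). These have arc-symmetric graphs. They therefore preserve the virtual Betti numbers and the weight complex of C. McCrory and A. Parusi\'nski \cite{MP}, which F. Priziac \cite{Pr} equipped with finite group actions. For singular sets, these invariants show that a blow-Nash homeomorphism preserves more than the piecewise linear (PL) type. For compact Nash manifolds, the blow-Nash classification lies between the smooth one and the PL one, and the question is whether it distinguishes exotic spheres.

A parity argument suggests that it might. An exotic sphere is identified with the standard one by taking the cone on a diffeomorphism of $S^{n-1}$. Since a line through the origin leaves in the direction opposite to the one it came from, this cone can be arc-analytic only if the diffeomorphism commutes with the antipodal map. Whatever is done on one side of an exceptional divisor is repeated on the other, much as in the chains $(1+\sigma)\gamma$ of the Smith sequence studied in \cite{Pr}. Doubles of exotic spheres are thus easy to reach, and the difficulty lies at the prime $2$.

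We show that this parity obstructs none of the classical exotic spheres. \emph{Every homotopy sphere of dimension $n\geq 7$ which bounds a parallelizable manifold is blow-Nash homeomorphic to $S^n$, by a map which is a Nash diffeomorphism outside one point} (Theorem \ref{bP}). Consequently, \emph{two compact Nash manifolds of dimension at most $7$ are blow-Nash homeomorphic if and only if they are PL homeomorphic} (Corollary \ref{haupt}). Also, Kervaire's non-smoothable manifold has an arc-analytic atlas (Corollary \ref{atlas}).

We then turn to the remaining homotopy spheres. For $n\not\equiv 3 \bmod 4$, \emph{a homotopy $n$-sphere is blow-Nash homeomorphic to $S^n$ as soon as its class in the stable $n$-stem factors through a connected complex of dimension at most $n/2-1$} (Theorem \ref{transfer}, which also treats products in every dimension). This settles all dimensions from $7$ to $17$ (Corollary \ref{low}) and gives examples among Hitchin's spheres (Corollary \ref{hitchin}). We do not settle the case of an arbitrary homotopy sphere (Remark \ref{open}).

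Among earlier results relating real blow-ups to smooth structures, S. Akbulut, H. King and L. Taylor showed that closed PL manifolds are homeomorphic to real algebraic sets (\cite{AK}, \cite{AT}). G. Mikhalkin \cite{Mi} connected any two closed connected manifolds of the same dimension by blow-ups and blow-downs; the resulting correspondence is in general not a homeomorphism. Producing blow-analytic homeomorphisms from automorphisms of a blow-up is a standard device (see \cite{FKK}). The description of semifree actions on spheres by gluing diffeomorphisms goes back to W. Browder and T. Petrie \cite{BP}. A link between involutions of exotic spheres and the stable homotopy of projective spaces appears in the work of S. Stolz \cite{St}.

Section \ref{s2} reduces the construction of blow-Nash homeomorphisms to a problem in differential topology. Section \ref{s3} gives the basic regluing operation. It is applied to spheres with an involution in Section \ref{s4}, and combined with the transfer in Section \ref{s5}.

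\section{Modifications and blow-Nash homeomorphisms}\label{s2}

We check here that a diffeomorphism between two modifications which respects the exceptional divisors gives rise to a blow-Nash homeomorphism (Proposition \ref{descent}).

A Nash manifold is a semialgebraic $C^\infty$ submanifold of some $\R^m$. Every closed smooth manifold is diffeomorphic to a Nash manifold, and Nash submanifolds have Nash tubular neighbourhoods (\cite{BCR}, \cite{Sh}). If $C$ is a closed Nash submanifold of a compact Nash manifold $N$, there are finitely many Nash functions $a_1,\dots,a_m$ on $N$ which generate the ideal of $C$ at every point of $N$ \cite{CRS}. The blow-up of $N$ along $C$ is the closure of the graph of $[a_1:\dots:a_m]$, and is again a compact Nash manifold.

\begin{de}
A homeomorphism $h$ between Nash manifolds is \emph{blow-Nash} if it is semialgebraic and both $h$ and $h^{-1}$ carry analytic arcs to analytic arcs.
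\end{de}

\begin{de}
Let $M$ be a compact Nash manifold and $o\in M$. A \emph{modification over $o$} is a map $\pi:N\to M$ obtained by blowing up $o$ and then, finitely many times, a compact Nash submanifold lying over $o$. We require $D=\pi^{-1}(o)$ to be a union of compact Nash hypersurfaces $D_1,\dots,D_r$ in general position, called its components. For a component $E$, we write $E^\circ$ for the complement in $E$ of the other components.
\end{de}

A modification is determined by data lying over the germ of $M$ at $o$. It can therefore be transported by any Nash chart.

The approximation in the next proof is of a known kind (compare \cite{BFR}); we include the short argument.

\begin{prop}\label{descent}
Let $\pi:N\to M$ and $\pi':N'\to M'$ be modifications over $o$ and $o'$, with components $D_1,\dots,D_r$ and $D'_1,\dots,D'_r$. Suppose that a diffeomorphism $g:N\to N'$ satisfies $g(D_i)=D'_i$ for all $i$. Then there is a blow-Nash homeomorphism $M\to M'$ which restricts to a Nash diffeomorphism $M\setminus\{o\}\to M'\setminus\{o'\}$ and lifts to a Nash diffeomorphism $N\to N'$.
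\end{prop}

\begin{proof}
Let $s_i:N\to\R^m$ be given by generators of the ideal of $D_i$. Locally, $s_i$ is the product of an equation of $D_i$ and a nowhere zero Nash map. The latter spans a well-defined Nash line subbundle $L_i\subset N\times\R^m$, of which $s_i$ is a section vanishing transversally along $D_i$. Define $L'_i$ and $s'_i$ on $N'$ in the same way.

Let $Y$ be the set of tuples $(x,x',u_1,\dots,u_r)$, where $x\in N$, $x'\in N'$, and $u_i:L_{i,x}\to L'_{i,x'}$ is a linear isomorphism such that
$$u_i(s_i(x))=s'_i(x').$$
Fix $x$. If $x\notin D_i$, the $i$-th equation has nonzero derivative with respect to $u_i$. The other equations read $s'_i(x')=0$, and have independent differentials by general position. So $Y$ is a Nash manifold and $Y\to N$ is a submersion. The sections $s_i$ and $g^*s'_i$ vanish transversally along the same hypersurface, so their ratio is a smooth isomorphism $L_i\to g^*L'_i$. Thus $g$ defines a smooth section of $Y\to N$.

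Regard $Y$ as a submanifold of some $N\times\R^l$. Approximate this section in the $C^1$ topology by the graph of a polynomial map, and apply the fibrewise nearest point retraction onto $Y$, which is Nash near $Y$. We get a Nash section. Its $N'$-component $g_1$ is close to $g$, hence is a Nash diffeomorphism, and the equations of $Y$ give $g_1(D_i)=D'_i$.

Since $\pi$ and $\pi'$ are quotient maps, $g_1$ induces a semialgebraic homeomorphism $h:M\to M'$, which is a Nash diffeomorphism outside $o$. A nonconstant analytic arc $\gamma$ in $M$ passes through $o$ at isolated times, so it lifts through each blow-up to an analytic arc. If $\wt\gamma$ is its lift to $N$, then $h\gamma=\pi'g_1\wt\gamma$ is analytic. The same applies to $h^{-1}$.
\end{proof}

\section{Regluing along an exceptional divisor}\label{s3}

From now on $n\geq7$. Let $\Theta_n$ be the finite group of oriented homotopy $n$-spheres, and let $bP_{n+1}$ be the subgroup of those which bound parallelizable manifolds \cite{KM}. We describe an operation which can change the smooth structure of a manifold without changing that of its modification.

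\begin{de}
Let $A_n$ be the set of those $\Sigma\in\Theta_n$ with the following property. For every compact connected Nash $n$-manifold $M$, every Nash manifold diffeomorphic to $M\#\Sigma$ is blow-Nash homeomorphic to $M$, by a map which is a Nash diffeomorphism outside a finite set. The connected sum may be formed with either local orientation of $M$.
\end{de}

The set $A_n$ contains $0$ and is closed under addition, so it is a subgroup of $\Theta_n$.

\begin{de}
Let $N$ be a modification of $S^n=\R^n\cup\{\infty\}$ over $0$, and let $E$ be a component of its divisor $D$. A \emph{window} is a compact connected smooth submanifold with boundary $Z\subset E^\circ$, of dimension $n-1$, such that $\pi_1(Z)=\Z/2$ and the normal line bundle of $E$ is nontrivial over $Z$.
\end{de}

The unit normal vectors to $E$ over $Z$ form the universal cover $\wt Z$. Choose a tubular neighbourhood
$$U=\wt Z\times_{\Z/2}[-2,2]\subset N$$
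lying over $\R^n$, with $U\cap D=Z$. Put $Q=Z\times[1,2]$. Its double cover $\wt Q=\wt Z\times[1,2]$ is embedded in $U\setminus D$, hence in $\R^n\setminus\{0\}$.

A \emph{replacement} of $Q$ is a compact smooth $n$-manifold $V$, with an identification $\partial V=\partial Q$, such that the inclusions of $Z\times\{1\}$ and $Z\times\{2\}$ in $V$ are homotopy equivalences. Its universal cover $\wt V$ has boundary $\partial\wt Q$, and we set
$$\Sigma(V)=(S^n\setminus\inte\wt Q)\cup\wt V .$$
Gluings are made with collars, and corners are rounded when necessary.

\begin{prop}\label{reglue}
For every replacement $V$, the manifold $\Sigma(V)$ is a homotopy sphere and belongs to $A_n$. The corresponding homeomorphisms can be chosen to be Nash diffeomorphisms outside one point.
\end{prop}

\begin{proof}
The manifold $V$ is an $h$-cobordism from $Z\times\{2\}$ to $Z\times\{1\}$, trivialized along $\partial Z\times[1,2]$. The Whitehead group of $\Z/2$ is zero. By the $s$-cobordism theorem, there is a diffeomorphism $F:Q\to V$ which is the identity near $Z\times\{2\}\cup\partial Z\times[1,2]$. We may assume that $F=f\times\mathrm{id}$ near $Z\times\{1\}$, where $f$ is a diffeomorphism of $Z$ equal to the identity near $\partial Z$. Let $\wt F$ be the lift of $F$ which is the identity on $\wt Z\times\{2\}$, and let $\wt f$ be the resulting lift of $f$. It commutes with the covering involution.

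Let $M$ be a compact connected Nash $n$-manifold, and choose an open Nash embedding $\R^n\to M$. Replacing $\wt Q$ by $\wt V$ in $M$ gives $M(V)=M\#\Sigma(V)$. Transport the modification to $M$ and to $M(V)$, obtaining $N_M$ and $N_M(V)$. Define $g:N_M\to N_M(V)$ to be the identity outside $U$, to be $\wt F$ on $\wt Q$, and by
$$g[z,t]=[\wt f(z),t]\qquad\text{for } |t|\leq1 .$$
The last formula is well defined because $\wt f$ is equivariant. So $g$ is a diffeomorphism, and it preserves every component of $D$. It descends to a homeomorphism $M\to M(V)$. Taking $M=S^n$ shows that $\Sigma(V)$ is a homotopy sphere.

Finally, let $M'$ be a Nash manifold with a diffeomorphism $M(V)\to M'$. By the disc theorem, we may assume that this diffeomorphism agrees near $0$ with a Nash chart of $M'$. It then identifies $N_M(V)$ with a modification of $M'$, and Proposition \ref{descent} applies.
\end{proof}

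\section{Homotopy spheres with an involution}\label{s4}

An involution of a homotopy sphere provides a replacement, namely the orbit space of the exterior of its fixed set. The window it requires appears after two blow-ups.

\begin{prop}\label{invol}
Let $\Sigma\in\Theta_n$ carry a smooth involution whose fixed set is diffeomorphic to $S^j$, with $1\leq j\leq n-3$, and has trivial normal bundle. Then $\Sigma$ is diffeomorphic to $\Sigma(V)$ for some window and some replacement $V$.
\end{prop}

\begin{proof}
Put $c=n-j\geq3$.

\underline{(i) The window.} Blow up the origin of $\R^c\times\R^j$, and then the subspace $\mathbb P(\R^c\times0)$ of the exceptional divisor. Near the new component, and away from the strict transform of the first, the modification is
$$(S^{c-1}\times\R^j\times\R)/\!\sim\ \longrightarrow\ \R^c\times\R^j,\qquad [u,s,t]\longmapsto(tu,t^2s),$$
where $(u,s,t)\sim(-u,s,-t)$. The new component is $\{t=0\}$, and it contains the window $Z=\RP^{c-1}\times D^j$.

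In polar coordinates on $\R^c$, we have $\wt Q=S^{c-1}\times\Delta$, where
$$\Delta=\{(t,t^2s)\mid 1\leq t\leq2,\ |s|\leq1\}.$$
The orbit space of $O(c)$ acting on $S^n$ is a closed $(j+1)$-ball. The set $\Delta$ is a smoothly embedded ball in its interior, so it is ambient isotopic to a concentric ball. Hence $S^n\setminus\inte\wt Q$ is diffeomorphic to $D^c\times\partial\Delta$, by a map which is the identity on the boundary $S^{c-1}\times\partial\Delta$.

\underline{(ii) The replacement.} Identify the fixed set in $\Sigma$ with $\partial\Delta$. It has an invariant tubular neighbourhood $D^c\times\partial\Delta$, on which the involution is $(-1)\times\mathrm{id}$. Let $X$ be the closure of the complement, and let $V$ be the quotient of $X$ by the free involution. Then $\partial V=\RP^{c-1}\times\partial\Delta=\partial Q$.

Since $c\geq3$, the manifold $X$ is simply connected. By Alexander duality, the inclusion of a meridian $S^{c-1}$ in $X$ is a homology equivalence, hence a homotopy equivalence. Passing to quotients, each inclusion $\RP^{c-1}\times\{\text{point}\}\to V$ is a homotopy equivalence. So $V$ is a replacement with $\wt V=X$, and step (i) gives
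$$\Sigma(V)\cong(D^c\times\partial\Delta)\cup X=\Sigma.\qedhere$$
\end{proof}

\begin{theo}\label{bP}
For all $n\geq7$, we have $bP_{n+1}\subset A_n$. Every Nash manifold diffeomorphic to an element of $bP_{n+1}$ is blow-Nash homeomorphic to $S^n$, by a map which is a Nash diffeomorphism outside one point.
\end{theo}

\begin{proof}
If $n$ is even, then $bP_{n+1}=0$ \cite{KM}. Let $n=2r-1$, and consider the link
$$\Sigma_{p,q}=\{z\in\mathbb C^{r+1}\mid z_0^p+z_1^q+z_2^2+\dots+z_r^2=0,\ |z|=1\}.$$
By Brieskorn \cite{Br}, if $r$ is even, every element of $bP_{n+1}$ is of the form $\Sigma_{6l-1,3}$. If $r$ is odd, $bP_{n+1}$ has order at most $2$ and is generated by the Kervaire sphere $\Sigma_{3,2}$.

In both cases, consider the involution
$$(z_0,z_1,z_2,\dots,z_r)\longmapsto(z_0,z_1,-z_2,\dots,-z_r).$$
Its fixed set is the link of $z_0^p+z_1^q$. This is a single circle, because $p$ and $q$ are coprime. Its normal bundle is orientable, hence trivial. Propositions \ref{invol} and \ref{reglue} give the result.
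\end{proof}

In particular, the $28$ oriented homotopy $7$-spheres are all blow-Nash homeomorphic, since $\Theta_7=bP_8$.

\begin{cor}\label{haupt}
Two compact Nash manifolds of dimension at most $7$ are blow-Nash homeomorphic if and only if they are PL homeomorphic.
\end{cor}

\begin{proof}
A compact Nash manifold has a smooth triangulation which is semialgebraic \cite{Sh}, and semialgebraically homeomorphic compact polyhedra are PL homeomorphic \cite{SY}. This proves one implication.

For the other, we may assume that the manifolds $M$ and $M'$ are connected. The smoothings of $M$ are classified up to isotopy by $[M,PL/O]$, and $PL/O$ is $6$-connected with $\pi_7=\Theta_7$ \cite{HM}. In dimension at most $6$, the manifolds are therefore diffeomorphic, hence Nash diffeomorphic. In dimension $7$, we have $[M,PL/O]=H^7(M;\Theta_7)$. Every class comes from a top cell, so $M'\cong M\#\Sigma$ for some $\Sigma\in\Theta_7=A_7$.
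\end{proof}

\begin{cor}\label{atlas}
Let $W$ be a compact parallelizable manifold whose boundary is a homotopy $n$-sphere. The closed topological manifold $W\cup\mathrm{cone}(\partial W)$ has a finite atlas whose transition maps are blow-Nash homeomorphisms. This applies to Kervaire's $10$-manifold, which admits no smooth structure \cite{Ke}.
\end{cor}

\begin{proof}
Realize $W$ as a domain with Nash boundary in a Nash model of its double, and choose a Nash collar $\partial W\times(0,1)\subset\inte W$. Let $h:S^n\to\partial W$ be a blow-Nash homeomorphism. To a finite Nash atlas of $\inte W$, add the chart at the cone point given on the punctured unit ball by $x\mapsto(h(x/|x|),|x|)$.
\end{proof}

\section{Framed windows and the transfer}\label{s5}

To go beyond $bP_{n+1}$, we construct replacements by surgery. We identify the stable stem $\pi_n^s$ with the framed bordism group; all framings are stable. Two homotopy spheres which represent the same class, for some framings, differ by an element of $bP_{n+1}$ \cite{KM}.

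Throughout this section, $k=\lfloor n/2\rfloor-1$, so that $k\geq2$ and $2k+2\leq n$. We first untwist the tangent bundle of a window by repeated blow-ups.

\begin{lem}\label{window}
There is a window $Z$ which is a tubular neighbourhood, in $E^\circ$, of a copy of $\RP^k$, and a framing of $Q$ whose lift to $\wt Q$ is homotopic to the framing induced by $\R^n$.
\end{lem}

\begin{proof}
Let $L$ be the tautological line bundle and $q:S^k\to\RP^k$ the double cover. The bundle $q^*L$ has a tautological trivialization. We say that two framings over $S^k$ \emph{agree} if they differ by a map $S^k\to O$ homotopic to a constant.

Consider a modification, a component $E$, and a smooth submanifold $P\cong\RP^k$ of $E^\circ$ over which the normal bundle $\lambda$ of $E$ is $L$. Pushing off $E$ along $\lambda$ identifies $q^*(TE|_P)\oplus\R$ with a restriction of $T\R^n$. We call the resulting framing of $q^*(TE|_P)$ Euclidean. Consider the following condition.
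\begin{quote}
$(*_m)$ There is a stable isomorphism between $TE|_P$ and $L^{\oplus m}$ under which the Euclidean and tautological framings over $S^k$ agree.
\end{quote}

\underline{(i) The first blow-up.} For a linear subspace $P$ of $E=\RP^{n-1}$, the isomorphism $TE\oplus\R\cong L^{\oplus n}$ gives $(*_n)$. Indeed, both framings are defined over $S^{n-1}$, in which $S^k$ is null-homotopic.

\underline{(ii) From $(*_m)$ to $(*_{m+1})$.} The normal bundle of $P$ in $E$ has rank $n-1-k>k$, so it has a unit section $e$. In a tubular neighbourhood of $P$, take the bundle $C$ of spheres of small radius $\delta$ centred at $\delta e$. It is a closed hypersurface in $E^\circ$ which contains $P$, and it is the regular zero set of a smooth function on $E$. Approximating this function by a polynomial, and moving $P$ by a small isotopy, we may assume that $C$ is Nash.

Blow up $C$. The components remain in general position; let $E'$ be the new one. The normal bundle of $C$ in the ambient manifold is $\R\oplus\lambda$. Away from the strict transform of $E$, the blow-up is modelled over $C$ on
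$$\lambda^*\oplus\lambda\longrightarrow\R\oplus\lambda,\qquad(\ell,w)\longmapsto(\ell(w),w),$$
with $E'=\{w=0\}$. Let $P'\subset E'^\circ$ be the zero section over $P$. The normal bundle of $E'$ over $P'$ is again $L$, and
$$TE|_P=TC|_P\oplus\R,\qquad TE'|_{P'}=TC|_P\oplus L .$$
At a point $(0,w)$ with $|w|=1$, the differential of the blow-up is evaluation at $w$ on the summand $\lambda^*$, and is the identity on the other summands. Thus the two Euclidean framings correspond under the tautological trivialization of $q^*L$.

Exchanging the last two summands gives an isomorphism $TE'|_{P'}\oplus\R\cong TE|_P\oplus L$. Over $S^k$, this exchanges two trivialized line bundles, and so is homotopic to the reflection in the last one. This proves $(*_{m+1})$.

\underline{(iii) Conclusion.} The group $\wt{KO}(\RP^{k+1})$ is finite. We may therefore continue until $L^{\oplus m}$ is stably trivial over $\RP^{k+1}$. A trivialization differs from the tautological framing by a map $S^{k+1}\to O$, whose restriction to $S^k$ is null-homotopic. By $(*_m)$, we obtain a framing of $TE|_P$ whose lift agrees with the Euclidean one. After composing with a constant orthogonal map, the two are homotopic. Take for $Z$ a closed tubular neighbourhood of $P$.
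\end{proof}

Let $\tau:\Sigma^\infty\RP^\infty\to S^0$ be the reduced transfer of the universal double cover. A class in the reduced group $\pi^s_n(\RP^\infty)$ is represented by a map $B\to\RP^\infty$, where $B$ is a closed framed manifold which is null-bordant when the map is forgotten. Its image under $\tau$ is the class of the induced double cover $\wt B$.

The Kahn--Priddy theorem \cite{KP} states that $\Omega^\infty\tau$ has, after localization at $2$, a section over the base point component. Thus, if $K$ is a connected finite pointed complex of dimension at most $k$, an odd multiple of any stable map $K\to S^0$ factors through $\tau$. By cellular approximation, it factors through the restriction of $\tau$ to $\RP^k$.

\begin{theo}\label{transfer}
We have $2\Theta_n\subset A_n$. Moreover, suppose that $\alpha\in\pi_n^s$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $n\not\equiv3\bmod4$, and $\alpha$ is a composite of stable maps $S^n\to K\to S^0$, where $K$ is a connected finite pointed complex of dimension at most $k$;
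\item[(b)] $\alpha=\beta\gamma$, where $\beta\in\pi_a^s$ with $1\leq a\leq k$, and $\gamma$ is represented by a framed homotopy sphere.
\end{itemize}
Then an odd multiple of $\alpha$ is represented by an element of $A_n$, and every homotopy sphere which represents $\alpha$ belongs to $A_n$.
\end{theo}

\begin{proof}
We use the window of Lemma \ref{window}, so that $Q$ is framed and homotopy equivalent to $\RP^k$.

\underline{(i) Doubles.} For $\Sigma\in\Theta_n$, the manifold $V=Q\#\Sigma$ is a replacement. The orientation of $\wt Q\subset\R^n$ is lifted from $Q$, so $\Sigma(V)=\Sigma\#\Sigma$. Proposition \ref{reglue} gives $2\Theta_n\subset A_n$.

\underline{(ii) The class of $\Sigma(V)$.} Let $B$ be a closed framed $n$-manifold with a map to $\inte Q$. Together with the identity of $Q$, it defines a degree one normal map
$$\varphi_B:Q\sqcup B\longrightarrow Q,$$
with trivial reference bundle, which is the identity on the boundary. Suppose that $\varphi_B$ is normally bordant, relative to the boundary, to a homotopy equivalence $V\to Q$. Then $V$ is a replacement.

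Take the double cover of the bordism and glue on $(S^n\setminus\inte\wt Q)\times[0,1]$. The framings match by Lemma \ref{window}. We obtain a framed bordism from $S^n\sqcup\wt B$ to $\Sigma(V)$. So $\Sigma(V)\in A_n$ represents $[\wt B]$.

It remains to find such a $B$ for which $[\wt B]$ is an odd multiple of $\alpha$.

\underline{(iii) Case (a).} The Kahn--Priddy theorem gives $B\to Q$ with $[\wt B]=d\alpha$, $d$ odd, and $[B]=0$ in $\pi_n^s$. The surgery obstruction of $\varphi_B$ lies in the oriented Wall group $L_n(\Z[\Z/2])$. We use its computation in \cite[Theorem 13A.1]{Wa}.

If $n\equiv1\bmod4$, the group is zero.

If $n\equiv0\bmod4$, the obstruction is detected by the signature differences of the normal map and of its double cover. These are the signatures of $B$ and $\wt B$. They vanish, because these manifolds are closed and framed.

If $n\equiv2\bmod4$, the map $L_n(\Z[\Z/2])\to L_n(\Z)=\Z/2$ is an isomorphism. By Hirsch's immersion theorem, $Q$ has an immersion in $\R^n$ which induces its framing. Since $2k<n$, we can make it injective on $\RP^k$ and then, by shrinking $Q$, make it an embedding. Extend $\varphi_B$ by the identity outside this copy of $Q$. By naturality, the image of its obstruction in $L_n(\Z)$ is the obstruction of $S^n\sqcup B\to S^n$. This is the Kervaire invariant of $B$, which vanishes since $[B]=0$.

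In all three cases the surgery can be completed, as required in step (ii).

\underline{(iv) Case (b).} Let $\Gamma$ be a framed homotopy sphere representing $\gamma$. The Kahn--Priddy theorem gives a closed framed $a$-manifold $B_0\to Q$ with $[\wt B_0]=d\beta$, $d$ odd. As $2a<n$, we may assume that $B_0$ is embedded in $\inte Q$, with a tubular neighbourhood $B_0\times D^{n-a}$ compatible with the framings.

Replace this neighbourhood by $B_0\times(D^{n-a}\#\Gamma)$, and call the result $V$. The collapse $D^{n-a}\#\Gamma\to D^{n-a}$ induces a homotopy equivalence $V\to Q$. The product of $B_0$ with the trace of the connected sum provides a normal bordism to it from $\varphi_B$, where $B=B_0\times\Gamma$. Finally, $[\wt B]=d\beta\gamma=d\alpha$.

\underline{(v) Conclusion.} In both cases, some $\Sigma(V)\in A_n$ represents $d\alpha$ with $d$ odd. If $\Sigma$ represents $\alpha$, then $d\Sigma-\Sigma(V)\in bP_{n+1}$. So $d\Sigma\in A_n$ by Theorem \ref{bP}. Since also $2\Sigma\in A_n$, we get $\Sigma\in A_n$.
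\end{proof}

\begin{cor}\label{hitchin}
In every dimension $n=8s+1$ or $n=8s+2$ with $s\geq1$, there is a Nash manifold which is blow-Nash homeomorphic to $S^n$ and has no metric of positive scalar curvature.
\end{cor}

\begin{proof}
Adams \cite[Theorem 1.2 and \S12]{Ad} constructs classes $\mu_n\in\pi_n^s$ of order $2$ with nonzero image in $\pi_n(KO)$. By their construction, they factor through the Moore complex $\RP^2=S^1\cup_2e^2$. By Theorem \ref{transfer}(a), $\mu_n$ is represented by some $\Sigma\in A_n$. This sphere has nonzero $KO$-valued index, so it has no metric of positive scalar curvature \cite{Hi}.
\end{proof}

\begin{cor}\label{low}
For $7\leq n\leq17$, we have $A_n=\Theta_n$.
\end{cor}

\begin{proof}
Since $A_n\supset bP_{n+1}+2\Theta_n$, it suffices to treat generators of the $2$-primary part of $\Theta_n/bP_{n+1}\subset\pi_n^s/\mathrm{im}\,J$. By \cite{KM} and \cite{To}, this group is zero for $n=7,11,12,13$, has order $2$ for $n=14$, and otherwise has the following generators:
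$$
\begin{array}{c|c|c|c|c|c|c}
n&8&9&10&15&16&17\\ \hline
&\varepsilon&\eta\varepsilon,\ \mu_9&\eta\mu_9&\eta\kappa&\eta^*&\eta\eta^*,\ \nu\kappa,\ \mu_{17}
\end{array}
$$
Modulo the image of $J$, we have $\varepsilon\in\langle\eta,2,\nu^2\rangle$ and $\eta^*\in\langle\eta,2,\sigma^2\rangle$ (\cite{To}, \cite{IWX}). Elements of these Toda brackets factor through $\RP^2$, as do $\mu_9$ and $\mu_{17}$. Multiples of $\eta$ and $\nu$ factor through $S^1$ and $S^3$. So case (a) of Theorem \ref{transfer} covers $n=8,9,10,16,17$.

For $n=14$, we have $k=6$. The James--Hopf map $H:\pi_{14}^s\to\pi_{14}^s(\RP^\infty)$ sends classes which desuspend to $S^7$ into the image of $\pi_{14}^s(\RP^6)$, and $\tau H$ is bijective on the $2$-primary part (\cite{KP}, \cite{Kuh}). The class $\kappa$ desuspends to $S^7$ \cite{To}. Hence $\tau H(\kappa)$ is a nonzero class of order $2$ which factors through $\RP^6$. By case (a), it is represented by an element of $A_{14}$. This element generates $\Theta_{14}=\Z/2$, because the image of $J$ is zero in this degree.

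This generator represents $\kappa$ or $\kappa+\sigma^2$, since $\sigma^2$ has Kervaire invariant one. As $\eta\sigma^2=0$, case (b) applies to $\eta\kappa$ and settles $n=15$.
\end{proof}

\begin{rem}\label{open}
The quotient $\Theta_n/A_n$ is a $\Z/2$-vector space. We have not shown that it vanishes for $n\geq18$: a stable class need not satisfy condition (a) or (b), and for $n\equiv3\bmod4$ the map $\varphi_B$ has an obstruction in $L_n(\Z[\Z/2])=\Z/2$. Nor have we extended Corollary \ref{haupt} beyond dimension $7$. From dimension $8$ on, two smoothings of a PL manifold need not differ by a connected sum, and one would need homeomorphisms with nonisolated singularities.
\end{rem}

\end{document}
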